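\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\aO}{\overline{\Omega}^+}
\newcommand{\aL}{\overline{\Lambda}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\large\bf SHARP LIMITS ON THE ANTIHYPERON TRIGGER}\\

{\large\bf FOR RARE QUARK-GLUON PLASMA EVENTS}

\vspace{1.2cm}

\bf A b s t r a c t
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

We determine how strongly an $\aO$ trigger can enrich a sample in events
containing a rare configuration of $m$ quark-gluon strings, which has been
proposed as a seed of Quark-Gluon Plasma (QGP). For randomly distributed
strings, any recombination of up to three of them, and a wide class of fusion
laws, we derive an upper bound in closed form. It holds however rare the
configuration is, and it cannot be improved. In central Pb+Pb collisions at
158~GeV per nucleon the enrichment factor is at most about 1.03 for $m=3$ and
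1.6 for $m=10$. Whatever the definition of a QGP event, such events can carry
the measured $\aO$ excess only if they make up at least 75--96\% of the
collisions, depending on the string model. We also derive lower bounds which
show that the trigger can be effective in small systems, and give a test based
on $\aO\aO$ pairs.

\newpage

\section{Introduction}

In the Quark-Gluon String Model (QGSM)~\cite{KTM} secondaries come from the
independent decay of strings. Each string occupies a small area in the
transverse plane, so in a nuclear collision strings overlap. They may then
exchange quarks or fuse, and the regions where several of them overlap have
been regarded as droplets of Quark-Gluon Plasma (QGP)~\cite{ABFP}.

Arakelyan, Merino and Shabelski~\cite{AMS} compared the QGSM with antihyperon
data. In central Pb+Pb collisions at 158~GeV per nucleon the model gives
$dn/dy=0.0067$ for $\aO$, while the NA57 Collaboration measures
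$0.16\pm0.04\pm0.02$~\cite{NA57}. They attributed the excess to antiquarks
taken from different strings, associated it with rare configurations of a few
overlapping strings, and proposed $\aO$ production as a trigger for such
events. The composition of the triggered sample was not calculated.

The same authors later described the yields by a strangeness suppression
factor that grows with centrality~\cite{AMS2}. Recent studies of strangeness
enhancement use colour ropes or a core--corona separation~\cite{Recent}. On the
experimental side, the NA49 Collaboration has limited event-by-event variations
of the $K/\pi$ ratio~\cite{NA49}, and the ALICE Collaboration has measured
hyperon multiplicity distributions in $pp$ collisions~\cite{ALICE}. The closest
theoretical result is due to Dias de Deus, Pajares and Salgado~\cite{DPS}: a
rare trigger produced independently in each elementary collision weights an
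event by the number of these collisions (see~\cite{Rare} for extensions to
cumulative and subthreshold triggers). To our knowledge, none of these works
bounds the selection of string configurations by a collective trigger.

Let $\lambda(C)$ be the mean number of $\aO$ emitted into the acceptance by a
string configuration $C$, and let $Y=\av{\lambda}$. Let $Q$ be the class of QGP
events and $p$ its probability. We count an event once for each reconstructed
$\aO$, which at small efficiency is the usual trigger condition. The purity $P$
of the triggered sample, the enrichment factor $E$, and the relative variance
$v$ are
\begin{equation}
P=\frac{\av{\lambda\,1_Q}}{Y}\;,\qquad E=\frac{P}{p}\;,\qquad
v=\frac{\av{\lambda^2}}{Y^2}-1\;. \label{def}
\end{equation}

In the present paper we show that, if $Q$ is defined by the presence of some
configuration of $m$ strings, then
\begin{equation}
E\le 1+\frac{D(m)}{N_*}\;,\qquad
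D(m)=3m+\frac{3m(m-1)}{\eta}+\frac{m(m-1)(m-2)}{\eta^2}\;. \label{main}
\end{equation}
Here $\eta$ is the peak value of the percolation parameter, and $N_*$, defined
in Eq.~(\ref{Nstar}), is of the order of the number of strings. For a
completely arbitrary class $Q$ we obtain
\begin{equation}
P\le p+\sqrt{p(1-p)\,v}\;,\qquad v\le\frac{D(3)}{N_*}\;. \label{any}
\end{equation}
The assumptions are given in Section~2 and the proofs in Section~3. In
Section~4 we find that the additional source identified in~\cite{AMS} must act
in ordinary central collisions, and that the proposed trigger should be applied
to small systems instead.

\section{Production of Antihyperons by Interacting Strings}

We work at fixed impact parameter. As usual in the percolation
approach~\cite{ABFP,BP}, a string is a disc of radius $r_s$ and area
$a=\pi r_s^2$. We denote by $\chi$ the indicator function of this disc. The
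centres $C=\{x_i\}$ form a Poisson process with an arbitrary density $\rho(x)$,
and $N_s=\int\rho\,d^2x$. The number of strings covering a point $z$,
\begin{equation}
n(z)=\sum_i\chi(z-x_i)\;,
\end{equation}
is then Poisson distributed, with mean $\eta(z)$. We put $\eta=\max_z\eta(z)$,
and write $n^{(k)}=n(n-1)\cdots(n-k+1)$.

We allow two contributions, $\lambda=\lambda_{rec}+\lambda_{fus}$. In the
first, the three valence antiquarks are supplied by one, two, or three strings:
\begin{equation}
\lambda_{rec}=\sum_{k=1}^3\;\sum_{i_1,\dots,i_k}^{\ne}\int
W_k(z_1,\dots,z_k)\prod_{j=1}^k\chi(z_j-x_{i_j})\,d^2z_j\;. \label{rec}
\end{equation}
The inner sum runs over ordered sets of distinct strings. The kernels
$W_k\ge0$ are symmetric and translation invariant, with finite
$c_k=\int W_k\,d^2z_2\cdots d^2z_k$, and are otherwise arbitrary. They include
any momentum cuts. The term $k=1$ is independent fragmentation, and $k=3$
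represents the mechanism suggested in~\cite{AMS}.

In the second contribution, a string overlapped by $n$ others emits $u(n)$
antihyperons per unit area:
\begin{equation}
\lambda_{fus}=\int f(n(z))\,d^2z\;,\qquad f(n)=n\,u(n-1)\;. \label{fus}
\end{equation}
We assume that $u\ge0$ is nondecreasing and grows no faster than the number of
pairs of partners, i.e.\ that $u(n)/n^{(2)}$ is nonincreasing for $n\ge2$. Then
$f(n)/n^{(3)}$ is nonincreasing for $n\ge3$. An example is the Schwinger factor
$u=\exp(-c/\sqrt{n+1})$ of a colour rope~\cite{BNK} with $0\le c\le12$. Both
conditions on $u$ are relaxed in Section~3.3.

Let $\mu(\eta)$ be the yield per string in uniform matter at the peak density,
and $N_*$ the number of such strings that would give the actual yield:
\begin{equation}
\mu(\eta)=a\Big[\sum_{k=1}^3c_k\eta^{k-1}+\av{u}_\eta\Big]\;,\qquad
N_*=\frac{Y}{\mu(\eta)}\;. \label{Nstar}
\end{equation}
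Here $\av{\cdot}_\eta$ is the average over a Poisson distribution of mean
$\eta$. For a large uniform system $N_*=N_s$.

We call $Q$ an $m$-string class if it consists of the configurations that
contain at least one member of a given family ${\cal F}$ of sets of at most $m$
strings. The family is arbitrary. For example, it may consist of the sets of
$m$ strings that have a common point, fit in a given area, or form a connected
cluster.

A function $\Phi(C)$ is called increasing if it does not decrease when a string
is added. Both contributions to $\lambda$ are increasing. We write $C+X$ for
$C$ with the strings of $X$ added. We use two standard properties of Poisson
processes (\cite{LP}, Chapters 4 and 20). The Mecke formula states that, for
$H\ge0$,
\begin{equation}
\Big\langle\sum^{\ne}_{x_1,\dots,x_k\in C}H(X;C)\Big\rangle=
\int\av{H(X;C+X)}\prod_{j=1}^k\rho(x_j)\,d^2x_j\;, \label{mecke}
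\end{equation}
where $X=(x_1,\dots,x_k)$. The Harris inequality states that two increasing
functions have a nonnegative covariance.

We also need an inequality for a single Poisson variable. Let $g\ge0$ be
nondecreasing, with $g(n)/n^{(k)}$ nonincreasing for $n\ge k$. Then, for any
nondecreasing $\varphi\ge0$,
\begin{equation}
\av{g\varphi}_\eta\le\av{g}_\eta\,\frac{\av{n^{(k)}\varphi}_\eta}{\eta^k}
=\av{g}_\eta\,\av{\varphi(n+k)}_\eta\;. \label{cheb}
\end{equation}
Indeed, unless $g\equiv0$, the function $h=n^{(k)}/g$, set to zero for $n<k$,
is nondecreasing. Thus $h$ and $\varphi$ are positively correlated in the
distribution weighted by $g$, which is the inequality in Eq.~(\ref{cheb}). The
equality follows by shifting the summation index.

\section{Triggered Samples with Recombination and String Fusion}

\subsection{Selection as an Addition of Strings}

We say that a weight $G(C)\ge0$ has rank $k$ if, for every increasing
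$\Phi\ge0$,
\begin{equation}
\av{G\,\Phi}\le\av{G}\,\sup_{|X|\le k}\av{\Phi(C+X)}\;. \label{rank}
\end{equation}
Selecting events with such a weight does no more than adding $k$ strings by
hand. Sums and integrals of weights of rank $k$ again have rank $k$.

{\it The indicator of an $m$-string class has rank $m$.} We adapt an ordering
argument known from probabilistic combinatorics~\cite{BS}. Order the members of
${\cal F}$, first by size and then lexicographically by their coordinates. Let
$I_X(C)=1$ if $C+X$ contains no member that precedes $X$, and $I_X(C)=0$
otherwise. Each event of $Q$ contains exactly one first member, so
Eq.~(\ref{mecke}) gives
\begin{equation}
\av{1_Q\Phi}=\int_{\cal F}dM(X)\,\av{I_X(C)\,\Phi(C+X)}\;, \label{first}
\end{equation}
where $dM=\prod_j\rho(x_j)d^2x_j/k!$ on sets of $k$ strings. Adding strings to
$C$ can only lower $I_X$. By the Harris inequality, the integrand is at most
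$\av{I_X}\av{\Phi(C+X)}$. Taking $\Phi=1$ in Eq.~(\ref{first}) shows that
$\int_{\cal F}dM\av{I_X}=p$, and Eq.~(\ref{rank}) follows.

{\it For any fixed set $X_0$, the weight $\lambda(C+X_0)$ has rank 3.} The
recombination part is a nonnegative constant plus sums of nonnegative terms
over one, two and three strings of $C$. For these, Eq.~(\ref{rank}) follows
directly from Eq.~(\ref{mecke}).

For the fusion part, fix a point $z$, and let $\nu$ strings of $X_0$ cover it.
Given $n(z)=n$, the configuration consists of $n$ independent strings covering
$z$ and of an independent remainder. The conditional mean $\varphi(n)$ of
$\Phi$ is therefore nondecreasing. The function $g(n)=f(n+\nu)$ satisfies the
conditions of Eq.~(\ref{cheb}) with $k=3$, because both
$f(n+\nu)/(n+\nu)^{(3)}$ and $(n+\nu)^{(3)}/n^{(3)}$ are nonincreasing for
$n\ge3$. Hence $\av{g\Phi}\le\av{g}\av{\varphi(n+3)}$. The last factor is the
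mean of $\Phi(C+X)$ with three random strings $X$ covering $z$. Integration
over $z$ completes the proof.

\subsection{Bounds on Enrichment and Purity}

Next we show that for any $m$ strings $X$, wherever they are placed,
\begin{equation}
\av{\lambda(C+X)}\le Y+\mu(\eta)D(m)\;. \label{gain}
\end{equation}
Let $\nu(z)\le m$ be the number of strings of $X$ covering $z$, so that
$\int\nu\,d^2z=ma$.

In the $k$-th term of Eq.~(\ref{rec}), let $j\ge1$ strings belong to $X$. Their
places among the $k$ arguments can be chosen in $\binom kj$ ways. The number of
ways to cover $z_1,\dots,z_j$ by distinct strings of $X$ is at most
$\nu(z_1)(m-1)^{(j-1)}$. By Eq.~(\ref{mecke}), each of the other $k-j$ points
gives a factor $\eta(z_i)\le\eta$. The integral over $z_2,\dots,z_k$ now gives
$c_k$, and the integral over $z_1$ gives $ma$. The increase of this term is
thus at most
\begin{equation}
a\,c_k\sum_{j=1}^k\binom kj m^{(j)}\eta^{k-j}\le a\,c_k\eta^{k-1}D(m)\;.
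\label{recgain}
\end{equation}

For fusion we have $f(n+1)-f(n)\le3u(n)$. For $n\le2$ this follows from
$f(n+1)=(n+1)u(n)$, and for $n\ge3$ from the growth condition, which gives
$f(n)\ge(n-2)u(n)$. Since $u$ is nondecreasing, the increase of the mean
emission at $z$ is at most $3\sum_{i=0}^{\nu-1}\av{u(n+i)}_\eta$.
Eq.~(\ref{cheb}) with $g=u$, $k=2$, $\varphi=n^{(i)}$ gives
\begin{equation}
\av{u(n+i)}_\eta=\frac{\av{u\,n^{(i)}}_\eta}{\eta^i}
\le\av{u}_\eta\frac{\av{n^{(2)}n^{(i)}}_\eta}{\eta^{i+2}}
=\av{u}_\eta\Big[1+\frac{2i}{\eta}+\frac{i(i-1)}{\eta^2}\Big]\;. \label{shift}
\end{equation}
Summing over $i$, we find that the increase at $z$ is at most
$\av{u}_\eta D(\nu)$. As $D(\nu)\le\nu D(m)/m$, its integral is at most
$a\av{u}_\eta D(m)$. Together with Eq.~(\ref{recgain}), this proves
Eq.~(\ref{gain}).

We can now collect the results. Eq.~(\ref{rank}) with $G=1_Q$ and
$\Phi=\lambda$ gives $PY\le p\,[Y+\mu D(m)]$, which is Eq.~(\ref{main}). With
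$G=\Phi=\lambda$ it gives $\av{\lambda^2}\le Y[Y+\mu D(3)]$, which is the bound
on $v$ in Eq.~(\ref{any}). The bound on $P$ in Eq.~(\ref{any}) is the
Cauchy--Schwarz inequality for $P-p={\rm Cov}(\lambda,1_Q)/Y$, and needs no
model at all.

The bound in Eq.~(\ref{main}) is sharp. Keep only the contact kernel
\begin{equation}
W_3=c_3\,\delta^2(z_1-z_2)\,\delta^2(z_1-z_3)\;,\qquad
\lambda=c_3\int n(z)^{(3)}d^2z\;. \label{contact}
\end{equation}
Let $\rho$ take its maximal value throughout a disc of radius $3r_s$ around
$x_0$, and let $Q$ require $m$ centres within a distance $\epsilon$ of $x_0$.
As $\epsilon\to0$, the events of $Q$ become ordinary events with $m$ extra
strings at $x_0$. Their mean yield exceeds $Y$ by
$ac_3[\av{(n+m)^{(3)}}_\eta-\eta^3]=\mu D(m)$, so equality is reached in this
limit.

One may also trigger on $\ell$ antihyperons at once. If they are emitted
independently at given $C$, the weight is $\lambda^\ell$. We apply
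Eq.~(\ref{rank}) first to $1_Q$ and then to each factor $\lambda$ in turn,
adding three strings at every step. Since $\av{\lambda^\ell}\ge Y^\ell$, the
enrichment satisfies
\begin{equation}
E_\ell\le\prod_{i=0}^{\ell-1}\Big[1+\frac{D(m+3i)}{N_*}\Big]\;. \label{multi}
\end{equation}

\subsection{Percolation, Threshold and Clustering Effects}

Percolation damps the multiplicity of a cluster~\cite{BP}, so $u$ may decrease
at large $n$. Suppose only that $f$ is nondecreasing and that $f(n)/n^{(3)}$ is
nonincreasing for $n\ge3$. Section~3.1 is unchanged. The argument of
Eq.~(\ref{shift}), with $g=f$ and $k=3$, gives
$\av{f(n+\nu)}_\eta\le\av{u}_\eta[\eta+D(\nu)]$, which bounds the increase at
any point with $\nu\ge1$. The bounds therefore hold after the replacement
\begin{equation}
D(m)\to D(m)+m\eta\;. \label{damp}
\end{equation}

QGP formation could instead make $u$ jump at some critical overlap. Let
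$\lambda=\lambda_{fus}$, where $u$ is now any nondecreasing function bounded by
$u_{max}$. Let $\gamma=a\,u_{max}N_s/Y$ be the ratio of the largest yield per
string to the average one. At a point with $\nu\ge1$ the increase is at most
$(\eta+\nu)u_{max}\le\nu(1+\eta)u_{max}$, and $1_Q$ still has rank $m$. For the
variance we use the Poincar\'e inequality (\cite{LP}, Chapter 18),
${\rm Var}\,\lambda\le\int\av{[\lambda(C+x)-\lambda(C)]^2}\rho(x)\,d^2x$. By
the Cauchy--Schwarz inequality, the squared difference is at most
$a\,u_{max}^2\int\chi(z-x)[n(z)+1]^2d^2z$. Using $\int\eta(z)d^2z=aN_s$, we
obtain
\begin{equation}
E\le1+\frac{\gamma\,m(1+\eta)}{N_s}\;,\qquad
v\le\frac{\gamma^2(\eta^2+3\eta+1)}{N_s}\;, \label{thr}
\end{equation}
independently of the position and sharpness of the threshold.

Finally, strings are correlated because they are attached to nucleons. Let the
wounded nucleons~\cite{BBC} form a Poisson process $\{b\}$. Let each of them
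produce a Poisson number of strings, with mean $n_0$, distributed around it
with a probability density not exceeding $1/a_N$. We consider
$\lambda=\lambda_{rec}$. At given nucleon positions the mean coverage is
$\sum_b h(z-b)$, where
\begin{equation}
0\le h\le\delta=n_0a/a_N\;,\qquad\int h\,d^2z=n_0a\;.
\end{equation}
The average of this coverage is $\eta(z)$, and $\mu$ and $N_*$ are still
defined by Eq.~(\ref{Nstar}).

We apply Eq.~(\ref{mecke}) first to the strings and then to the nucleons. A sum
over $k$ strings becomes an integral, with a positive measure, over $k$ added
strings and at most $k$ added nucleons, each nucleon bringing its own random
strings. The Harris inequality holds in these enlarged ensembles, as one sees
by applying it at fixed nucleons and then to the conditional means. The proofs
of Section~3.1 thus apply, provided the supremum in Eq.~(\ref{rank}) also runs
over up to $k$ added nucleons.

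With at most $m$ added nucleons, the mean coverage is at most $\eta+m\delta$.
The mean product of the coverages at two points is at most
$(\eta+m\delta)^2+\eta\delta$. These quantities are bounded by $\eta_m$ and
$\eta_m^2$, where $\eta_m=\eta+(m+\frac12)\delta$. Now multiply the profiles of
the added nucleons by $t$ and let $t$ grow from 0 to 1. The $t$-derivative of
the $k$-th term of the yield is at most $k\,c_k\eta_m^{k-1}mn_0a$, so the
nucleons add at most $3mn_0\,\mu(\eta_m)$. The $m$ strings then add at most the
amount in Eq.~(\ref{recgain}), with $\eta_m$ in place of $\eta$. Since
$\mu(\eta_m)\le(\eta_m/\eta)^2\mu(\eta)$, Eqs.~(\ref{main}) and (\ref{any})
hold after the replacement
\begin{equation}
D(m)\to\Big(\frac{\eta_m}{\eta}\Big)^2
\Big[3mn_0+D(m)\big|_{\eta\to\eta_m}\Big]\;. \label{clus}
\end{equation}

\section{Numerical Results and Choice of the Colliding System}

\subsection{NA57 Collaboration Data on Pb+Pb Collisions}

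For central Pb+Pb collisions at CERN SpS energies, Ref.~\cite{ABFP} gives
$N_s=1145$, an average density of 9.5 strings per fm$^2$, and $r_s=0.2$~fm. We
take the profile of a sphere, $\eta(z)=\eta\sqrt{1-z^2/R^2}$, whose peak is
$3/2$ times its average. This gives $\eta=1.8$.

For kernels of range much smaller than $R$, the emission is determined by the
local density, and it grows no faster than $\eta(z)^3$. For fusion this follows
from $d\ln\av{f}_\eta/d\ln\eta=\av{nf}_\eta/\av{f}_\eta-\eta\le3$, by
Eq.~(\ref{cheb}). Up to edge corrections we then have
\begin{equation}
N_*\ge\frac{1}{a\eta^2}\int\eta(z)^3d^2z=\frac35N_s=687\;.
\end{equation}
Clustering can only raise $Y$, and hence $N_*$, by the Harris inequality.

The growth assumption is compatible with the data. If $N_s\propto N_w$ and
$\eta\propto N_w^{1/3}$, where $N_w$ is the number of wounded nucleons, then
$Y/N_w$ can grow at most as $N_w^{2/3}$. The exponent fitted by NA57 for $\aO$
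is $0.49\pm0.29$~\cite{NA57}.

Suppose now that events outside $Q$ emit, on average, at the QGSM rate $Y_0$,
so that $Q$ carries the whole excess. With $w=1-Y_0/Y\simeq0.958$ we have
$P-p=w(1-p)$, and Eq.~(\ref{any}) requires
\begin{equation}
p\ge p_{min}=\frac{w^2}{w^2+v}\;. \label{pmin}
\end{equation}

The bounds are presented in Table~1. The first row uses the values above. In
the second row only one string per wounded nucleon is assumed to reach
midrapidity, so that $N_s=349$~\cite{NA57}, $\eta=0.55$, and $N_*=209$. The
third row uses Eq.~(\ref{clus}) with $n_0=3.3$ and $a_N=\pi(0.8~{\rm fm})^2$,
so that $\delta\simeq0.21$. The fourth row uses Eq.~(\ref{thr}) with
$\gamma=3$. This choice is guided by Ref.~\cite{AMS2}, where $Y$ is
proportional to the cube of a strangeness suppression factor fitted as 0.75.
Removing the suppression altogether would raise the yield by a factor 2.4.

\begin{center}
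\begin{tabular}{|l||c|c|c||c|c|c|} \hline
 & \multicolumn{3}{c||}{$E$} & & $P$ at & \\
Model & $m=3$ & $m=5$ & $m=10$ & $v$ & $p=0.01$ & $p_{min}$ \\ \hline
1145 strings & 1.031 & 1.10 & 1.59 & 0.031 & 0.028 & 0.96 \\ \hline
349 strings & 1.30 & 2.55 & 14.9 & 0.30 & 0.065 & 0.75 \\ \hline
Clustered & 1.14 & 1.36 & 2.74 & 0.14 & 0.047 & 0.87 \\ \hline
Threshold & 1.03 & 1.04 & 1.08 & 0.076 & 0.038 & 0.92 \\ \hline
\end{tabular}
\end{center}
Table 1: Upper bounds on $E$, $v$ and $P$, and the lower bound on $p$ from
Eq.~(\ref{pmin}), for central Pb+Pb collisions at 158~GeV per nucleon. The last
three columns hold for any definition of a QGP event.

\vskip 10pt

In every case, a class containing 1\% of the collisions makes up less than 7\%
of the triggered sample. A trigger on two $\aO$ helps little: for the first row
and $m=3$, Eq.~(\ref{multi}) gives $E_2\le1.19$. The reason is that a central
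collision contains hundreds of places where strings overlap. Almost every $\aO$
may be produced collectively, and yet its presence says little about whether
one exceptional overlap occurred in the event.

\subsection{NA57 Collaboration Data on p+Be Collisions}

The upper bound is large when $N_*\eta^2$ is small. We now show that a large
enrichment can actually be obtained in this regime.

Let a fraction $w_3$ of the yield come from the contact term of
Eq.~(\ref{contact}), and let $Q$ require three strings with a common point.
This term vanishes outside $Q$, so $P\ge w_3$.

To bound $p$, fix one disc. The positions of two other discs such that all
three meet have measure $9a^2$. Indeed, the lowest common point may be the
bottom of one of the discs, which contributes $3a^2$. Otherwise it is a
crossing of two circles inside the third disc. Two discs meet for relative
positions of area $4a$, and in an area $2a$ of these their lowest common point
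is a crossing, so this case contributes $3\cdot2a\cdot a$. The probability $p$
cannot exceed the mean number of such triples. With $\eta_0=a\max\rho$, we
obtain
\begin{equation}
p\le\frac32N_s\eta_0^2\;,\qquad E\ge\frac{2w_3}{3N_s\eta_0^2}\;. \label{lower}
\end{equation}
For an approximately uniform system with $w_3$ of order one, this has the same
dependence on $N_s$ and $\eta$ as the term $6/(N_*\eta^2)$ in Eq.~(\ref{main}).
The trigger is thus effective when $N_s\eta_0^2\ll w_3$.

A second lower bound holds for any distribution of the strings. If $Q$ requires
$m$ strings to share an area of at least $\theta a$, then
$\lambda\ge\theta\,m^{(3)}ac_3$ in every event of $Q$, and
\begin{equation}
E\ge\theta\,m^{(3)}\,\frac{ac_3}{Y}\;. \label{lower2}
\end{equation}

As an illustration, let us ascribe the whole Pb+Pb excess to the contact term.
This gives $ac_3=0.153/(687\,\eta^2)\simeq7\cdot10^{-5}$. The p+Be yield is
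$Y=(4\pm2\pm1)\cdot10^{-5}$~\cite{NA57}. The right-hand side of
Eq.~(\ref{lower2}) is then about $10\,\theta$, $40\,\theta$ and $100\,\theta$
for $m=3$, 4 and 5. For compact overlaps this is one to two orders of magnitude
above what central Pb+Pb collisions allow. These figures are much less firm
than Table~1. They carry the large error of $Y$ and depend on the contact form
of the kernel. Also, we have not required $c_3$ to describe the small p+Pb
yield, which may call for a lower value.

\subsection{A Test with Antihyperon Pairs}

If antihyperons are emitted independently at given $C$, the variance $v$ can be
measured. In terms of the number $N$ of $\aO$ in an event,
\begin{equation}
F_2=\frac{\av{N(N-1)}}{\av{N}^2}=1+v\;.
\end{equation}
A constant detection efficiency cancels in this ratio. If a class of
probability $p$ carries the excess, Eq.~(\ref{pmin}) gives
\begin{equation}
F_2\ge1+w^2\,\frac{1-p}{p}\;, \label{test}
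\end{equation}
whatever the production mechanism. This means $F_2>9$ for $p=0.1$ and $F_2>90$
for $p=0.01$, whereas all the rows of Table~1 give $F_2\le1.3$. A rough
measurement in a narrow centrality class would separate the two cases. The
event-by-event counting needed for it has been carried out in $pp$ collisions
for up to two $\aO$~\cite{ALICE}.

\section{Predictions for LHC and Conclusion}

For central Pb+Pb collisions at LHC, Ref.~\cite{ABFP} estimates $N_s=3071$ and
25.6 strings per fm$^2$, so that $\eta\simeq4.8$ and $N_*\gtrsim1840$. Allowing
for percolation through Eq.~(\ref{damp}), we find $E\le1.02$ for $m=3$,
$E\le1.1$ for $m=10$, and $F_2\le1.02$. For recombination of clustered strings,
with $n_0=8.8$ and the same $a_N$ as above, Eq.~(\ref{clus}) gives $E\le1.1$
for $m=3$, and $F_2\le1.1$.

These results are exact consequences of the models of Sections~2 and~3.3, while
their numerical values depend on the estimated string densities. They do not
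include the spread of impact parameters within a centrality class, or the
correlations between strings specific to binary-collision scaling. Nor do they
cover a mechanism by which a few strings convert the whole interaction region
into plasma. Eq.~(\ref{test}) remains valid in all these cases, so the pair
measurement would test them too. Independent emission, which neglects
conservation laws, is needed only for the statements on two or more
antihyperons.

In summary, an antihyperon trigger acts on the string ensemble no more strongly
than the addition of three strings, and its enrichment in any $m$-string class
obeys the sharp bound of Eq.~(\ref{main}). In the models considered, the $\aO$
excess in central Pb+Pb collisions is a property of typical events and cannot
serve to isolate rare ones. The trigger proposed in~\cite{AMS} should be tried
in small systems, where Eqs.~(\ref{lower}) and (\ref{lower2}) give conditions
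under which it selects rare string overlaps.

\begin{thebibliography}{99}

\bibitem{KTM} A.B. Kaidalov and K.A. Ter-Martirosyan, Yad. Fiz. {\bf 39}, 1545
(1984); {\bf 40}, 211 (1984).

\bibitem{ABFP} N. Armesto, M.A. Braun, E.G. Ferreiro, and C. Pajares, Phys.
Rev. Lett. {\bf 77}, 3736 (1996) and hep-ph/9607239.

\bibitem{AMS} G.H. Arakelyan, C. Merino, and Yu.M. Shabelski, arXiv:1402.6505.

\bibitem{NA57} F. Antinori {\it et al.} (NA57 Collaboration), J. Phys.
{\bf G32}, 427 (2006) and nucl-ex/0601021, Tables 1--3.

\bibitem{AMS2} G.H. Arakelyan, C. Merino, and Yu.M. Shabelski,
arXiv:2112.01096.

\bibitem{Recent} N. Ito and T. Hirano, arXiv:2604.05307; C.B. Rosenkvist and
H. Elfner, arXiv:2609.28070; C. Bierlich, arXiv:2611.20705.

\bibitem{NA49} S.V. Afanasiev {\it et al.} (NA49 Collaboration), Phys. Rev.
Lett. {\bf 86}, 1965 (2001) and hep-ex/0009053.

\bibitem{ALICE} ALICE Collaboration, arXiv:2511.10413.

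\bibitem{DPS} J. Dias de Deus, C. Pajares, and C.A. Salgado, hep-ph/9702397 and
hep-ph/9705425.

\bibitem{Rare} M.A. Braun and C. Pajares, hep-ph/9907303; J. Dias de Deus
{\it et al.}, nucl-th/0010082.

\bibitem{BP} M.A. Braun and C. Pajares, hep-ph/9907332.

\bibitem{BNK} T.S. Bir\'o, H.B. Nielsen, and J. Knoll, Nucl. Phys. {\bf B245},
449 (1984).

\bibitem{LP} G. Last and M. Penrose, {\it Lectures on the Poisson Process},
Cambridge University Press (2017).

\bibitem{BS} R. Boppana and J. Spencer, J. Combin. Theory {\bf A50}, 305
(1989).

\bibitem{BBC} A. Bia{\l}as, M. Bleszy\'nski, and W. Czy\.z, Nucl. Phys.
{\bf B111}, 461 (1976).

\end{thebibliography}
\end{document}
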